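\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{que}[theorem]{Question}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

\title[Bordism classes of non-Hamiltonian circle actions]{Bordism classes of non-Hamiltonian symplectic circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a symplectic circle action on a closed connected manifold is not Hamiltonian, then every fixed component has weights of both signs. We prove that in every dimension $2n\geq 6$ this is the only obstruction in equivariant bordism: every unitary circle manifold with this property is equivariantly bordant to a difference of two connected symplectic manifolds with non-Hamiltonian actions. For an almost complex manifold with isolated fixed points, the only obstruction is the Todd genus. As an application, the non-Hamiltonian actions with isolated fixed points generate the whole kernel of the Todd genus in complex cobordism.
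\end{abstract}

\maketitle

\section{Introduction}

Much work in symplectic geometry has gone into deciding, from the fixed points of a symplectic circle action on a closed connected manifold, whether the action is Hamiltonian. A single fixed point suffices on a K\"ahler manifold \cite{Fr} and in dimension four \cite{MD}. For isolated fixed points, there are conditions on the weights that force a moment map \cite{TW}, \cite{G}, \cite{J}, and the action is non-Hamiltonian exactly when the Todd genus vanishes \cite{Fe}, \cite{L}. In the other direction, D. McDuff gives a six-dimensional non-Hamiltonian action whose fixed components are tori \cite{MD}. S. Tolman gives one with exactly $32$ fixed points \cite{T}, and D. Jang and S. Tolman obtain $2k$ fixed points for every $k\geq5$ \cite{JT}. Products give examples in higher dimensions.

The criteria for isolated fixed points come from localization formulas, which depend only on the equivariant unitary bordism class of the manifold. In this paper, we determine the subgroup of the equivariant bordism group generated by non-Hamiltonian actions. Call a fixed component \emph{mixed} if it has both a positive and a negative weight. All fixed components of a non-Hamiltonian action are mixed \cite{MD}. Our main result is a converse. Throughout, actions are effective on each component.

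\begin{theorem}\label{main}
Let $X$ be a closed unitary $S^1$-manifold of dimension $2n\geq6$. The following are equivalent.
\begin{enumerate}
\item $X$ is equivariantly bordant to a manifold all of whose fixed components are mixed.
\item There are closed connected symplectic manifolds $M$ and $M'$ with non-Hamiltonian symplectic circle actions such that $M$ is equivariantly bordant to $M'\sqcup X$.
\end{enumerate}
\end{theorem}

For instance, the weights of any almost complex manifold with Todd genus zero can be added to those of a suitable non-Hamiltonian action.

\begin{cor}\label{ac}
Let the circle act on a closed almost complex manifold $X$ of dimension $2n\geq6$, preserving the almost complex structure, with isolated fixed points. Manifolds $M$ and $M'$ as in Theorem \ref{main} exist if and only if the Todd genus of $X$ is zero. In that case the isolated fixed points of $M$, with their weights, are exactly those of $M'$ together with those of $X$.
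\end{cor}

In general, our manifolds $M$ and $M'$ also have fixed components of positive dimension. These can be avoided if we prescribe finitely many localization invariants.

\begin{theorem}\label{iso}
Let $X$ satisfy the conditions of Theorem \ref{main}, and let $k$ and $d$ be positive integers. There are closed connected symplectic manifolds $M$ and $M'$, with non-Hamiltonian symplectic circle actions whose fixed sets are finite and non-empty, such that $M$ and $M'\sqcup X$ have the same equivariant Chern numbers of degree at most $k$ and are bordant as unitary $\Z_d$-manifolds.
\end{theorem}

\begin{cor}\label{chern}
For $n\geq3$, the closed connected symplectic $2n$-manifolds that admit a non-Hamiltonian symplectic circle action with a finite non-empty fixed set generate the kernel of the Todd genus $MU_{2n}\to\Z$.
\end{cor}

Thus, apart from the vanishing of the Todd genus, such an action imposes no linear relation or linear congruence on the Chern numbers. The assumption $n\geq3$ is needed, because a non-Hamiltonian action in dimension four has no fixed points.

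The proof has two parts. We show that the classes in Theorem \ref{main} are integer combinations of the changes caused by certain toric blow-ups. We then place the centers of these blow-ups in one closed non-Hamiltonian manifold, of which $M$ and $M'$ are both blow-ups. The first part uses the cobordisms of fans of R. Morelli \cite{Mo} and an induction on isotropy in the manner of \cite{CF}. It ends with an argument modeled on the comparison of double point cobordism with the Lazard ring in \cite{LP}. The second part combines D. Mumford's degenerations of abelian varieties \cite{Mu} with symplectic torus bundles as in \cite{Th}.

Our results concern the group generated by non-Hamiltonian actions. They do not rule out inequalities, and we do not claim that $M'$ can be omitted. We also do not settle the following.

\begin{que}
In Corollary \ref{ac}, can $M$ and $M'$ be chosen to have only isolated fixed points, for every $n\geq3$?
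\end{que}

\section{Background and Notation}

A circle action on $(M,\omega)$ that preserves $\omega$ is \textbf{Hamiltonian} if the contraction of $\omega$ with the generating vector field is exact. A \textbf{unitary} $S^1$-manifold is an $S^1$-manifold with an invariant complex structure on $TM\oplus\R^k$ for some $k$, where the action on $\R^k$ is trivial. An invariant compatible almost complex structure makes a symplectic $S^1$-manifold unitary. The normal bundle $\nu$ of a fixed component $F$ is a sum of complex bundles on which $t\in S^1$ acts by $t^w$, and the non-zero integers $w$ are the \textbf{weights} of $F$.

\begin{theorem}\label{mcduff}\cite{MD}
A symplectic circle action on a closed connected manifold is Hamiltonian if and only if some fixed component is not mixed.
\end{theorem}

Let $\cF$ be the bordism group of such pairs $(F,\nu)$. It is a direct sum of modules $MU_*(\prod_wBU(r_w))$, where $r_w$ is the multiplicity of the weight $w$. The \textbf{fixed point data} of a closed unitary $S^1$-manifold is the sum in $\cF$ of its fixed components.

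\begin{theorem}\cite{HO}, \cite{Ha}
The fixed point data defines an injective homomorphism from the bordism group of unitary $S^1$-manifolds to $\cF$.
\end{theorem}

We identify a bordism class with its fixed point data. Let $\cF_d\subset\cF$ be generated by the mixed pairs whose weights have greatest common divisor $1$ and absolute value at most $d$. Let $\cF_\infty=\bigcup_d\cF_d$. A \textbf{mixed class} is the class of a closed unitary $S^1$-manifold that lies in $\cF_\infty$.

An \textbf{equivariant Chern number} of degree $k$ is the integral of a homogeneous symmetric polynomial $f$ of degree $k$ in the equivariant Chern roots. For an almost complex manifold with isolated fixed points, it is $\sum_p f(w_p^1,\dots,w_p^n)/\prod_i w_p^i$, where the $w_p^i$ are the weights at $p$.

For toric varieties we follow \cite{CLS}. Let $\Lambda\cong\Z^n$ be a lattice. A primitive vector $v\in\Lambda$ defines an effective circle action on the toric variety $X_\Delta$ of a fan $\Delta$ in $\Lambda_\R$. A \textbf{toric manifold} is a smooth complete toric variety. We write $V(\tau)$ for the orbit closure of a cone $\tau$, and call the set of cones containing $\tau$ its \textbf{star}. If $\Delta$ is smooth, the fixed components of the circle are the $V(\rho)$ such that $v=\sum w_iu_i$, where the $u_i$ are the primitive generators of $\rho$ and all $w_i\neq0$. The $w_i$ are the weights. Projective bundles are bundles of lines.

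Every fan is contained in a complete fan \cite{Su}. Every fan can be made smooth by star subdivisions along rays interior to non-smooth cones, and these leave all smooth cones unchanged. We also use the following three results.

\begin{theorem}\label{wf}\cite{W}, \cite{Mo}, \cite{AKMW}
A toric birational map between toric manifolds $X_1$ and $X_2$ that is an isomorphism on an invariant open set $U$ is a composition of blow-ups and blow-downs along orbit closures disjoint from $U$. The factorization can be chosen so that each intermediate manifold maps to $X_1$ or to $X_2$ by a projective morphism.
\end{theorem}

\begin{theorem}\label{gen}\cite{SU}
There are toric manifolds $T_m$ of complex dimension $m$, with $T_1=\PP^1$, such that $MU_*=\Z[T_1,T_2,\dots]$.
\end{theorem}

\begin{lem}\label{lazard}\cite{La}
Let $\gamma(x,y)$ be a symmetric homogeneous polynomial of degree $r\geq2$ over a field, such that
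\[
\gamma(x,y)+\gamma(x+y,z)=\gamma(x,y+z)+\gamma(y,z).
\]
Then $\gamma$ is a multiple of the integer polynomial $C_r=((x+y)^r-x^r-y^r)/\epsilon$, where $\epsilon=p$ if $r$ is a power of a prime $p$, and $\epsilon=1$ otherwise.
\end{lem}

\section{Non-Hamiltonian Circle Actions from Toric Blow-ups}

Let $X$ be a toric manifold with the circle action given by $v$, and let $Z=V(\tau)$. Put
\[
b(Z,v)=[\Bl_ZX]-[X].
\]
A blow-up takes place in a tubular neighborhood of its center. Hence $b(Z,v)$ depends only on $Z$ and its equivariant normal bundle. For the same reason, it is the change in bordism class under an equivariant symplectic blow-up with this center and normal bundle, in any ambient manifold.

\begin{Definition}
The blow-up is \textbf{mixed} if no cone in the star of $\tau$ contains $v$ or $-v$. It is \textbf{special} if $Z$ is projective and there is a primitive linear form $h\colon\Lambda\to\Z$ that vanishes on $v$ and is positive on the rays of every cone in the star of $\tau$.
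\end{Definition}

A special blow-up is mixed. The center of a mixed blow-up misses the two fixed components of $X$ that are not mixed, so $b(Z,v)$ is then a mixed class. The following result is proved in Section 4.

\begin{theorem}\label{span}
The group of mixed classes is generated by the classes $b(Z,v)$ of special blow-ups.
\end{theorem}

We now realize special blow-ups symplectically. Let $g=n-1$ and $\TT=\R/\Z$. Give $\TT^{2g}$ the coordinates $(y,\theta)$ and the form $dy\wedge d\theta=\sum dy_i\wedge d\theta_i$. For a symmetric integer matrix $B$, let $A_B(y,\theta)=(y,\theta+By)$.

\begin{lem}\label{comm}
Let $g\geq2$, and let $H$ be the stabilizer of $\partial/\partial\theta_1$ in $\mathrm{Sp}(2g,\Z)$. Then $A_B^{12}\in[H,H]$ for every $B$.
\end{lem}

\begin{proof}
Since $A_{B+B'}=A_BA_{B'}$, we only need to treat a basis. If $B=E_{jj}$ with $j\geq2$, then $A_B$ lies in a subgroup $\mathrm{SL}(2,\Z)$ of $H$, whose abelianization is $\Z_{12}$. If $B=E_{ij}+E_{ji}$ with $i<j$, then changing the sign of $(y_j,\theta_j)$ conjugates $A_B$ to its inverse, so $A_B^2\in[H,H]$. Finally, the map $y_2\mapsto y_2+y_1$, $\theta_1\mapsto\theta_1-\theta_2$ lies in $H$, and its commutator with $A_{E_{12}+E_{21}}$ is $A_{E_{11}}^{\pm2}$.
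\end{proof}

The next lemma is Mumford's construction in action-angle coordinates.

\begin{lem}\label{core}
Let $Z=V(\tau)$ be the center of a special blow-up. Write $\Lambda=\Z^g\times\Z$ so that $h$ is the last coordinate. There is a connected symplectic $2n$-manifold $C$ with a symplectic $\TT^g$-action that has the following properties.
\begin{enumerate}
\item $C$ contains $Z$ as an invariant symplectic submanifold, with the given equivariant normal bundle.
\item Outside a compact set, $C$ is a flat $\TT^{2g}$-bundle over a cylinder $(r_0,\infty)\times\TT$, with monodromy of the form $A_B^{12}$. There the symplectic form is $dy\wedge d\theta$ plus an area form of the cylinder, and $\TT^g$ acts by translations of $\theta$.
\item If $v'\in\Z^g$ avoids finitely many proper subspaces of $\R^g$, then its circle has a finite non-empty fixed set, both on $C$ and on the blow-up of $C$ along $Z$.
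\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,s)\in\R^g\times\R$ be coordinates on the dual of $\Lambda_\R$. Since $Z$ is projective, it has a moment polytope $Q\subset\tau^\perp$, and we may assume that $|x|<1/4$ on $Q$. The polytope is cut out of $\tau^\perp$ by inequalities $\langle u,\cdot\rangle\geq c_u$, where $u$ runs over the rays of the star that are not in $\tau$. Together with $\langle u,\cdot\rangle\geq0$ for the rays $u$ of $\tau$, these define a polyhedron $P_0$. It has $Q$ as a face, and the normal cones of the faces of $Q$ form the star of $\tau$. Because $h(u)>0$ for all these rays, $P_0=\{s\geq f_0(x)\}$, where $f_0$ is a maximum of finitely many affine functions.

Let $K$ be a positive multiple of $12$ that exceeds four times the Lipschitz constant of $f_0$. Let $\lambda\in\Z^g$ act by
\[
(x,s)\mapsto\bigl(x+\lambda,\ s+K(\lambda\cdot x+|\lambda|^2/2)\bigr).
\]
This action preserves $r=s-K|x|^2/2$. The intersection of all translates of $P_0$ is $P=\{s\geq f(x)\}$, where
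\[
f(x)=\max_{\lambda\in\Z^g}\bigl(f_0(x-\lambda)+K(\lambda\cdot x-|\lambda|^2/2)\bigr).
\]
The maximum is locally finite. Since $f-K|x|^2/2$ is periodic, all proper faces of $P$ are compact. For $|x|\leq1/4$ we have $\lambda\cdot x-|\lambda|^2/2\leq-|\lambda|/4$, so $P=P_0$ near $Q$.

Choose a positive integer $l$ such that no proper face of $P$ meets its translate by a non-zero element of $l\Z^g$. Cutting a thin neighborhood off a face performs a star subdivision of the normal fan. We can therefore resolve the normal fan by cuts that are invariant under $l\Z^g$. There are finitely many orbits of faces, so the process ends. Only faces with non-smooth normal cones are cut, and these are disjoint from $Q$. Hence we may assume that $P$ is a Delzant polyhedron invariant under $l\Z^g$, that $P=P_0$ near $Q$, and that $h$ is positive on all inward normals.

The symplectic toric manifold of $P$ is obtained from $P\times\TT^g\times\TT$, with the form $\omega=dx\wedge d\vartheta+ds\wedge d\phi$, by collapsing the normal circles over the facets. The group $l\Z^g$ acts on it freely, properly and symplectically, if we let $\lambda$ act on the angles by $(\vartheta,\phi)\mapsto(\vartheta-K\phi\lambda,\phi)$. Let $C$ be the quotient, with the form $\omega/l$. Translations of $\vartheta$ act on $C$, and the preimage of $Q$ gives (1).

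The function $r$ is proper and bounded below on $C$, and nothing is collapsed where $r$ is large. There we lift $\phi$ to $\R$ and put $y=x/l$ and $\theta=\vartheta+K\phi x$. Then $\theta$ is invariant under $l\Z^g$, and
\[
\omega/l=dy\wedge d\theta+dr\wedge d\phi/l.
\]
Increasing $\phi$ by $1$ replaces $\theta$ by $\theta+Kly$. This proves (2).

The fixed set of $v'$ consists of the points over the vertices, unless $v'$ lies in the span of the normal cone of an edge. No such span equals $\ker h=\R^g$, and $l\Z^g$ acts trivially on $\ker h$. So these spans meet $\R^g$ in finitely many proper subspaces. The same argument applies to the blow-up, which is obtained by cutting off $Q$ and its translates by $l\Z^g$.
\end{proof}

\begin{theorem}\label{real}
Let $n\geq3$, and let $\alpha=\sum_i\pm b(Z_i,v_i)$ be a finite sum of classes of special blow-ups in dimension $2n$. Then $\alpha=[M]-[M']$ for closed connected symplectic manifolds $M$ and $M'$ with non-Hamiltonian circle actions. If each $v_i$ avoids the subspaces in Lemma \ref{core} for $Z_i$, then their fixed sets are finite.
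\end{theorem}

\begin{proof}
Take the manifold $C_i$ of Lemma \ref{core} for each $i$, with the circle action of $v_i$. After a change of basis of $\Z^g$, this circle acts on the end of $C_i$ by translations of $\theta_1$, and the monodromy still has the form $A_B^{12}$.

By Lemma \ref{comm}, all these monodromies lie in $[H,H]$. Hence they are the boundary monodromies of a flat $\TT^{2g}$-bundle with structure group $H$ over a compact connected oriented surface of large genus. Truncate the end of each $C_i$, and glue it to this bundle along a collar of the corresponding boundary component. Extend the area forms of the collars to an area form of the surface. Its sum with $dy\wedge d\theta$ is a symplectic form on the bundle, and translation of $\theta_1$ is a well-defined free symplectic circle action on it. We obtain a closed connected symplectic $S^1$-manifold $M_0$ containing the $Z_i$ disjointly.

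Let $M$ be the equivariant blow-up of $M_0$ along the $Z_i$ with positive sign, and $M'$ the blow-up along those with negative sign. Then $[M]-[M']=\alpha$. Both contain an invariant symplectic torus $\TT^{2g}$ without fixed points, so neither action is Hamiltonian. The last claim follows from Lemma \ref{core}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{mcduff}, (2) implies (1). By Theorems \ref{span} and \ref{real}, (1) implies (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ac}]
The Todd genus of $X$ is the number of fixed points with only positive weights, and also the number with only negative weights \cite{L}. Isolated fixed points of almost complex manifolds all have positive sign, so they cannot cancel in $\cF$. Thus $[X]$ is mixed if and only if the Todd genus vanishes. The last claim follows by comparing the zero-dimensional parts of $[M]=[M']+[X]$.
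\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Write $[X]=\sum_i\pm b(Z_i,v_i)$ as in Theorem \ref{span}. By adding a cancelling pair we may assume that the sum is non-empty. Since $g\geq2$, for each $i$ there is $\xi_i\in\Z^g$ such that $v_i,\xi_i$ are part of a basis and none of the subspaces in Lemma \ref{core}(3) contains both. The vectors $v_i(t)=v_i+td\xi_i$, $t\in\Z$, are primitive, and they avoid these subspaces for $t\geq t_0$.

By Newton's interpolation formula, there are integers $c_t$, $t_0\leq t\leq t_0+k$, with $\sum c_tp(t)=p(0)$ for all polynomials $p$ of degree at most $k$. An equivariant Chern number of $b(Z_i,v_i(t))$ of degree at most $k$ is such a polynomial in $t$, because it is the restriction of a $\TT^n$-equivariant Chern number. The action of $\Z_d$ does not depend on $t$, and $\sum c_t=1$. Apply Theorem \ref{real} to $\sum_i\pm\sum_tc_t\,b(Z_i,v_i(t))$.
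\end{proof}

\begin{proof}[Proof of Corollary \ref{chern}]
These manifolds have Todd genus zero \cite{Fe}. Conversely, toric manifolds have Todd genus $1$. By Theorems \ref{gen} and \ref{wf}, the kernel of the Todd genus is therefore generated by differences $[\Bl_ZX]-[X]$ of toric manifolds, where $Z$ has complex codimension at least two. We may replace $X$ by $\PP(\nu\oplus\cO)$, where $\nu$ is the normal bundle of $Z$. Let the circle fix $Z$ and act on the line bundle summands of $\nu$ with weights $1,-1,\dots,-1$. The blow-up is then mixed, and Theorem \ref{iso} applies with $d=1$.
\end{proof}

\section{Circle Actions with Mixed Fixed Components}

In this section we prove Theorem \ref{span}. Let $J\subset\cF_\infty$ be the subgroup generated by the classes of all mixed blow-ups. By Theorem \ref{gen}, it is an $MU_*$-submodule. We first show that special blow-ups generate $J$, and then that $J$ contains every mixed class.

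\begin{lem}\label{special}
The group $J$ is generated by the classes of special blow-ups.
\end{lem}

\begin{proof}
Let $J'$ be the group that they generate. We prove the following claim by induction on $k$.

\emph{Let $X$ be a toric manifold, and $Z$ a closed torus-invariant subset of dimension at most $k$ such that no cone of an orbit in $Z$ contains $\pm v$. Let $X'\to X$ and $X''\to X$ be projective birational toric morphisms of toric manifolds that coincide over $X\setminus Z$. Then $[X']-[X'']\in J'$.}

The lemma is the case $X'=\Bl_ZX$, $X''=X$. The claim is trivial for empty $Z$. In general, by resolving the closure of the graph, we may assume that $X''\to X'$ is a projective morphism. Let $\tau_i$ be the cones of the $k$-dimensional orbits in $Z$, and let $Z_1$ be the union of the other orbits in $Z$. Since $\tau_i\cap\R v=0$, there is a primitive linear form $h_i$ that vanishes on $v$ and is positive on $\tau_i\setminus0$.

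We construct a toric manifold $X_1$, projective over $X'$ and equal to $X'$ over $X\setminus Z_1$, with the following properties. Here $W_i\subset X_1$ is the closure of the preimage of the orbit of $\tau_i$.
\begin{enumerate}
\item Each $W_i$ is projective.
\item The $W_i$ are disjoint, and $h_i$ is positive on the rays of every cone whose orbit lies in $W_i$.
\end{enumerate}

By the toric Chow lemma, $V(\tau_i)$ becomes projective after blowing up an invariant subscheme of its boundary. This boundary lies in $Z_1$. Blowing up the preimages of these subschemes in $X'$ and resolving gives (1), which persists under further projective modifications over $Z_1$.

For (2), let $\Theta$ be the subfan lying over $X\setminus Z_1$. Subdivide all cones outside $\Theta$ barycentrically, so that every cone $\sigma$ meets $|\Theta|$ in a single face $\sigma_\Theta$. If $\sigma$ meets the relative interior of $\tau_i$, then $\sigma_\Theta\subset\tau_i$, since the cones of $X$ that properly contain $\tau_i$ belong to $Z_1$. In particular, this happens for at most one $i$. Next, in order of decreasing dimension, subdivide each $\sigma\notin\Theta$ with $\sigma_\Theta\neq0$ along an interior ray very close to $\sigma_\Theta$. Every resulting cone that meets the relative interior of $\tau_i$ has all its rays in or near $\tau_i$, so $h_i$ is positive on them. A resolution of this fan satisfies (2).

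Over $X\setminus Z_1$, the morphism $X''\to X'$ is the blow-up of an invariant subscheme supported in $W=\bigcup W_i$, because it is projective and $X'$ is smooth. Blow up the closure of this subscheme in $X_1$, normalize and resolve. This gives a toric manifold $X_2$, projective over $X_1$, which equals $X_1$ away from $W$ and equals $X''$ over $X\setminus Z_1$. By induction, $[X']-[X_1]$ and $[X'']-[X_2]$ lie in $J'$.

Finally, apply Theorem \ref{wf} to $X_1$ and $X_2$ with $U=X_1\setminus W$. All intermediate manifolds are projective over $X_1$, and each center lies over some $W_i$. By (1) and (2), each of these blow-ups is special. Hence $[X_1]-[X_2]\in J'$.
\end{proof}

Next we introduce toric analogues of the regular level sets of a moment map. Fix a primitive vector $v\in\Lambda\cong\Z^n$, where $n\geq2$, and put $m=n-1$.

\begin{Definition}
A \textbf{level} is a smooth fan $\Sigma$ in $\Lambda_\R$ whose support projects bijectively to $\Lambda_\R/\R v$. A \textbf{cobordism} from a level $\Sigma$ to a level $\Sigma'$ is a smooth fan $\Delta$ that contains both and whose support is the closed region between them, where $\Sigma'$ lies weakly on the side of $\Sigma$ containing $-v$.
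\end{Definition}

The fixed components of the circle in $X_\Delta$ are compact and mixed. Denote their sum by $\Phi(\Delta)\in\cF_\infty$. It is additive when cobordisms are stacked.

\begin{lem}\label{bracket}
There are elements $[\Sigma,\Sigma']\in\cF_\infty/J$, defined for all pairs of levels, such that $[\Sigma,\Sigma']+[\Sigma',\Sigma'']=[\Sigma,\Sigma'']$ and $[\Sigma,\Sigma']=\Phi(\Delta)$ for every cobordism $\Delta$ from $\Sigma$ to $\Sigma'$. Moreover, $[\Sigma,A\Sigma]=0$ for every automorphism $A$ of $\Lambda$ that fixes $v$.
\end{lem}

\begin{proof}
Two cobordisms with the same ends can be completed to smooth complete fans by adding the same cones. By Theorem \ref{wf}, the resulting manifolds are related by blow-ups whose stars lie between the two ends. These blow-ups are mixed, so $\Phi(\Delta)$ modulo $J$ depends only on the ends.

Let $e_1,\dots,e_m,v$ be a basis of $\Lambda$. For large $K$, the level $\Sigma_K$ with rays $\pm e_i+Kv$ lies strictly on the side of $v$ of any given finite set of levels. Completing and resolving $\Sigma_K\cup\Sigma$ gives a cobordism $\Delta$ from $\Sigma_K$ to $\Sigma$. Similarly there is a cobordism $\Delta'$ from $\Sigma_K$ to $\Sigma'$. Put $[\Sigma,\Sigma']=\Phi(\Delta')-\Phi(\Delta)$. By the first paragraph and additivity, this is independent of all choices and has the first two properties.

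Since $[A\Sigma,A\Sigma']=[\Sigma,\Sigma']$, the element $[\Sigma,A\Sigma]$ does not depend on $\Sigma$, and so it is a homomorphism in $A$. The stabilizer of $v$ is generated by the reflections that send one $e_i$ to $y-e_i$ and fix the other basis vectors, where $y$ is zero or one of those other vectors. Such a reflection preserves the level with rays $e_i$, $y-e_i$ and $\pm e_j$ for $j\neq i$. Hence the homomorphism is zero.
\end{proof}

The \textbf{order} of a maximal cone $\sigma$ of a level is $|\det(\sigma,v)|$. It is the order of the isotropy group of the circle on the orbit of $\sigma$. Suppose that $\rho\in\Sigma$ has generators $u_1,\dots,u_s$, that all maximal cones in its star have order $e$, and that
\begin{equation}\label{move}
v=r_1u_1+\dots+r_su_s-eu_0
\end{equation}
with $u_0\in\Lambda$ and positive integers $r_j$. Then the cones $\sigma+\R_{\geq0}u_0$, for $\sigma$ in the star of $\rho$, are smooth. Adding them and their faces to $\Sigma$ gives a cobordism to a new level, which we call a \textbf{move}. It has a single fixed component, with weights $r_1,\dots,r_s,-e$. The maximal cones containing $\rho$ are replaced by cones of orders $r_1,\dots,r_s$.

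We also need the boundary maps that detect isotropy. Let $P$ be a closed unitary $S^1$-manifold whose isotropy groups have order at most $d$. Then $S^1/\Z_d$ acts freely on $P^{\Z_d}$, which is thus the circle bundle of a line bundle $\ell$ over a unitary manifold $Y$. The normal bundle of $P^{\Z_d}$ is $\bigoplus_{0<r<d}\nu_r\otimes t^r$, where the $\nu_r$ are pulled back from $Y$. Let $s_d(P)$ be the bordism class of $(Y,\ell,\nu_1,\dots,\nu_{d-1})$. For a pair in $\cF_d$, put $\partial_d(F,\nu)=s_d(S(\nu))$, where $S(\nu)$ is the sphere bundle. For a level with all orders at most $d$, put $s_d(\Sigma)=s_d(X_\Sigma/\R_{>0})$, where $\R_{>0}\subset\mathbb C^*$ acts through $v$.

\begin{lem}\label{bdry}
If $P$ bounds a compact unitary $S^1$-manifold without fixed points, then $s_d(P)=0$. Consequently, $\partial_d\alpha=0$ for every mixed class $\alpha\in\cF_d$.
\end{lem}

\begin{proof}
Let $P=\partial W$. Then $Y$ bounds the compact oriented orbifold $W^{\Z_d}/S^1$, and the Chern classes of $Y$, $\ell$ and the $\nu_r$ extend rationally over it. So all characteristic numbers vanish. They determine $s_d(P)$, since products of the spaces $BU(r)$ have torsion-free homology.

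For the second claim, remove a tubular neighborhood of the fixed set from a representative of $\alpha$. Then attach the sphere bundles over a bordism from its fixed set to pairs in $\cF_d$, and apply the first claim.
\end{proof}

Call a pair $(F,\nu)$ \textbf{toric} if $F$ is a toric manifold and $\nu$ is a sum of line bundles. The module $MU_*(\prod BU(r_w))$ is generated by sums of line bundles over products of projective spaces. So toric pairs generate the group $\cF_d$, by Theorem \ref{gen}.

\begin{lem}\label{datum}
Let $x=(F,\nu)\in\cF_d$ be a toric pair. There is a cobordism $\Delta$ from $\Sigma$ to $\Sigma'$ such that $\Phi(\Delta)=x$ and all orders in $\Sigma$ and $\Sigma'$ are at most $d$. It satisfies $\partial_dx=s_d(\Sigma')-s_d(\Sigma)$.
\end{lem}

\begin{proof}
We first describe how to lower the largest order $e\geq2$ of a level. Each component of the fixed set of $\Z_e$ is an orbit closure $V(\rho)$, where the generators of $\rho$ satisfy $v\equiv\sum r_ju_j$ modulo $e\Lambda$ with $0<r_j<e$. Here $\rho\neq0$, because $v$ is primitive. The stars of these cones $\rho$ are disjoint, and their maximal cones are exactly the cones of order $e$. Define $u_0$ by \eqref{move} and perform the move at each $\rho$. All orders of the new level are less than $e$.

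Now take the fan $\Delta_x$ of the total space of $\nu$. The cone of the zero section has generators $u_i$, and $v=\sum w_iu_i$. Let $\rho_+$ and $\rho_-$ be the faces spanned by the $u_i$ with $w_i>0$ and with $w_i<0$. Let $\Sigma_x$ consist of the cones that do not contain $\rho_-$, and $\Sigma'_x$ of those that do not contain $\rho_+$. A line parallel to $v$ that meets $|\Delta_x|$ does so in a segment with one end on $\Sigma_x$ and the other on $\Sigma'_x$. The maximal cones of $\Sigma_x$ and $\Sigma'_x$ have orders $|w_i|\leq d$.

Extend $\Sigma_x$ to a level $\Sigma$, by completing its projection to a simplicial fan, lifting the new rays arbitrarily, and resolving. The moves above, for $e>d$, do not change $\Sigma_x$. So we may assume that all orders are at most $d$. The cones of $\Sigma_x$ containing $\rho_+$ already project onto a neighborhood of the relative interior of the image of $\rho_+$, so no other cone of $\Sigma$ contains $\rho_+$. Hence $\Delta=\Sigma\cup\Delta_x$ is a cobordism from $\Sigma$ to the level $\Sigma'$ obtained by replacing $\Sigma_x$ with $\Sigma'_x$. Its only fixed component is $x$.

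Let $\mu=\sum w_i|z_i|^2$ on $\nu$. The parts of $X_\Sigma/\R_{>0}$ and $X_{\Sigma'}/\R_{>0}$ that come from $\nu$ are $\mu^{-1}(-1)$ and $\mu^{-1}(1)$. Thus the second manifold is obtained from the first by the surgery associated with the critical manifold $F$ of $\mu$. The trace of the surgery is a compact unitary $S^1$-manifold with fixed set $F$. Remove a tubular neighborhood of $F$ and apply Lemma \ref{bdry}.
\end{proof}

Call a level \textbf{free} if all its orders are $1$. It then projects to the fan of a toric manifold $S$ of dimension $m$, and $X_\Sigma$ is the complement of the zero section in a line bundle $L$ over $S$. Every pair $(S,L)$ occurs, and it determines $\Sigma$ up to an automorphism of $\Lambda$ fixing $v$. A move \eqref{move} with $e=r_1=\dots=r_s=1$ has the following effect.
\begin{itemize}
\item[(A)] If $s=1$, it replaces $(S,L)$ by $(S,L(D))$, where $D$ is a prime toric divisor. The fixed component is $D$, with normal bundle $L(D)\oplus L^{-1}$.
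\item[(B)] If $s\geq2$, it replaces $(S,L)$ by $(\Bl_ZS,L(E))$, where $Z$ is an orbit closure and $E$ is the exceptional divisor. The fixed component is $Z$, with normal bundle $(\nu_{Z/S}\otimes L)\oplus L^{-1}$.
\end{itemize}
In both cases the first summand has weight $1$ and the second has weight $-1$.

Let $\cG$ be the image of $\cF_1$ in $\cF_\infty/J$. By Theorem \ref{wf}, any two free levels are connected by moves (A), (B) and their inverses. Hence $[\Sigma,\Sigma']\in\cG$ whenever $\Sigma$ and $\Sigma'$ are free.

\begin{lem}\label{reduce}
Every mixed class is congruent modulo $J$ to a mixed class in $\cF_1$.
\end{lem}

\begin{proof}
Let $d\geq2$. Let $\kappa$ be the homomorphism to $\cF$ that sends $(Y,\ell,\nu_1,\dots,\nu_{d-1})$ to the component $Y$ with normal bundle $\ell^{-1}\oplus\bigoplus\nu_r$, where $\ell^{-1}$ has weight $-d$ and $\nu_r$ has weight $r$.

Let $\Sigma$ be a level with all orders at most $d$. The moves in the proof of Lemma \ref{datum}, for $e=d,d-1,\dots,2$, lead to a free level $\widehat\Sigma$. The fixed components of the moves with $e=d$ add up to $\kappa(s_d(\Sigma))$. Indeed, in the normal bundle of such a component, $X_\Sigma$ is the set where the coordinate of weight $-d$ is non-zero. The fixed components of the later moves lie in $\cF_{d-1}$.

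Apply this to the two levels that Lemma \ref{datum} gives for a toric pair $x\in\cF_d$. We have
\[
x+[\Sigma',\widehat\Sigma']-[\Sigma,\widehat\Sigma]=[\widehat\Sigma,\widehat\Sigma']\in\cG,
\]
and therefore $x+\kappa(\partial_dx)\in\cF_{d-1}+J$. By linearity this holds for all $x\in\cF_d$. If $x$ is a mixed class, then $\partial_dx=0$ by Lemma \ref{bdry}. Since $J$ consists of mixed classes, $x$ is congruent to a mixed class in $\cF_{d-1}$. The lemma follows by induction.
\end{proof}

By Lemma \ref{bdry}, $\partial_1$ induces a map of $MU_*$-modules $\cG\to MU_*(\mathbb{CP}^\infty)$. It remains to prove that this map is injective. Let $\cG_m$ be the part of $\cG$ in real dimension $2m+2$. Define
\[
\Psi(S,L)=[\Sigma_0,\Sigma]\in\cG_m,
\]
where $\Sigma$ is a free level for $(S,L)$ and $\Sigma_0$ is one for $((\PP^1)^m,\cO)$. Write $\Psi(S)$ for $\Psi(S,\cO)$. These elements are well defined by Lemma \ref{bracket}, and they generate $\cG_m$ by Lemma \ref{datum}. We have $\partial_1\Psi(S,L)=[S,L]-[(\PP^1)^m,\cO]$. Taking products of cobordisms with the fan of a toric manifold $B$ gives
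\begin{equation}\label{prod}
[B]\cdot\Psi(S)=\Psi(B\times S)-\Psi(B\times(\PP^1)^m).
\end{equation}

\begin{lem}\label{line}
Let $\psi$ be a function of pairs $(S,L)$ of dimension $m\geq1$, with values in a field. Suppose that there is a homogeneous polynomial $G(x,u)$ of degree $m$, divisible by $u$, such that
\[
\psi(S,L(D))-\psi(S,L)=\int_SG(c_1(L),D)
\]
for all prime toric divisors $D$. Then $\psi(S,L)=\psi(S,\cO)+\lambda\int_Sc_1(L)^m$ for a constant $\lambda$.
\end{lem}

\begin{proof}
The polynomial $R=G(x,u)+G(x+u,u')-G(x,u+u')$ is divisible by $uu'$. We claim that $R=0$, which is clear if $m=1$. Otherwise let $a+b+c=m-2$ with $a,b,c\geq0$, and take
\[
S=\Bl_{\PP^a}\PP^{a+b+2}\times\PP^c,\qquad L=\cO_{\PP^c}(1).
\]
Let $D$ be the strict transform of a coordinate hyperplane through $\PP^a$, and $D'$ the exceptional divisor. Then $D+D'$ is linearly equivalent to a prime toric divisor, so $\int_SR(c_1(L),D,D')=0$. On $D\cap D'=\PP^a\times\PP^b\times\PP^c$, the classes $D+D'$, $D$ and $c_1(L)$ restrict to the three hyperplane classes. Thus the integral is the coefficient of $(u+u')^au^bx^c$ in $R/(uu')$, and the claim follows.

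Hence $G(x,u)=G(0,x+u)-G(0,x)=\lambda((x+u)^m-x^m)$. This proves the lemma, since prime toric divisors generate the Picard group.
\end{proof}

\begin{lem}\label{two}
Let $Q_m$ be the image of $\cG_m$ in $\cG/MU_{>0}\cG$. Then $Q_1$ is cyclic, and $Q_m$ can be generated by two elements for $m\geq2$.
\end{lem}

\begin{proof}
The group $\cG_1$ is generated by a point with weights $\{1,-1\}$. Let $m\geq2$. Since $Q_m$ is finitely generated, it suffices to show that $\operatorname{Hom}(Q_m,\mathbb F_p)$ has dimension at most two for every prime $p$.

Let $\varphi\colon Q_m\to\mathbb F_p$, and write $\varphi(S,L)$ for its value on $\Psi(S,L)$. The quotient of $MU_*(BU(a)\times BU(b))$ by $MU_{>0}$ is the integral homology. Therefore the value of $\varphi$ on a pair $(F,\nu)\in\cF_1$ is the integral over $F$ of a polynomial in the Chern roots of $\nu$, and the polynomial depends only on the weights. By move (A) and Lemma \ref{line}, $\varphi(S,L)=\varphi(S,\cO)+\lambda\int_Sc_1(L)^m$.

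We must show that the $\varphi$ with $\lambda=0$ form a space of dimension at most one. Assume that $\lambda=0$, and write $\varphi(S)$ for $\varphi(S,L)$. By move (B), $\varphi(\Bl_ZS)-\varphi(S)$ is the integral over $Z$ of a polynomial in the Chern roots of the normal bundle $\nu$. In particular, it does not change if we replace $S$ by $\PP(\nu\oplus\cO)$. This gives
\begin{equation}\label{dp}
\varphi(\Bl_ZS)-\varphi(S)=\varphi\bigl(\PP_{\PP(\nu)}(\cO(-1)\oplus\cO)\bigr)-\varphi\bigl(\PP_Z(\nu\oplus\cO)\bigr).
\end{equation}
All projective bundles below come from sums of line bundles over toric manifolds $B$.

First, consider $\PP^1$-bundles. The bundles $\PP_B(L\oplus\cO)$ and $\PP_B(L(D)\oplus\cO)$ become isomorphic after blowing up a copy of $D$ in each. The normal Chern roots of these centers are linear forms in $c_1(L)$ and $D$, so Lemma \ref{line} applies in dimension $m-1$. Also $\varphi(\PP^1\times B)=0$ by \eqref{prod}. Hence there is a constant $c$ with
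\begin{equation}\label{p1}
\varphi(\PP_B(L\oplus\cO))=c\int_Bc_1(L)^{m-1}.
\end{equation}

Second, consider $\PP^2$-bundles. Let $\nu$ have rank two and Chern roots $z_1,z_2$. By \eqref{p1} and integration over the fiber, the first term on the right of \eqref{dp} is $c\int_Zq(z_1,z_2)$, where
\[
q(z_1,z_2)=\frac{z_1^{m-1}-z_2^{m-1}}{z_2-z_1}.
\]
So the second term is also the integral of a polynomial in $z_1,z_2$. Thus
\[
\varphi(\PP_B(L_0\oplus L_1\oplus L_2))=\int_Bf(a_0,a_1,a_2),\qquad a_i=c_1(L_i),
\]
where $f$ is a homogeneous polynomial of degree $m-2$ in the differences of the $a_i$. Integrals over products of projective spaces detect polynomials, so $f$ is symmetric. In codimension two, \eqref{dp} now reads
\begin{equation}\label{cod2}
\varphi(\Bl_ZS)-\varphi(S)=\int_Z\bigl(c\,q(z_1,z_2)-f(0,z_1,z_2)\bigr).
\end{equation}

Third, $c$ and $f$ determine $\varphi$. Suppose that both vanish. For $r\geq3$, the blow-up of $\PP(L_0\oplus\dots\oplus L_r)$ along $Z=\PP(L_0\oplus L_1)$ is the $\PP^2$-bundle $\PP(L_0\oplus L_1\oplus\cO(-1))$ over $\PP(L_2\oplus\dots\oplus L_r)$. Moreover, $\PP_Z(\nu\oplus\cO)=\PP_Z(L_2\oplus\dots\oplus L_r\oplus\cO(-1))$ is a $\PP^{r-1}$-bundle. By \eqref{dp} and induction on $r$, $\varphi$ vanishes on all projective bundles. By \eqref{dp} again it is invariant under blow-ups, so it is zero by Theorem \ref{wf}.

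Next, we find two relations. Let $L$ and $L'$ be line bundles over $B$ with first Chern classes $a$ and $b$. The blow-up of $\PP(\cO\oplus L\oplus L')$ along the sections $\PP(L)$ and $\PP(L')$ is the blow-up of $\PP(\cO\oplus L)\times_B\PP(\cO\oplus L')$ along $\PP(L)\times_B\PP(L')$. By \eqref{p1}, $\varphi$ vanishes on this fiber product, since $\dim B=m-2$. The three centers have normal roots $(-a,b-a)$, $(-b,a-b)$ and $(-a,-b)$. So \eqref{cod2} gives
\begin{equation}\label{pent}
f(0,-a,-b)-f(0,a,b)=c\bigl(q(-a,-b)-q(-a,b-a)-q(-b,a-b)\bigr).
\end{equation}

For the second relation, suppose that $c=0$ and $m\geq3$. Write $f_{ijk}=f(a_i,a_j,a_k)$. By \eqref{dp} and the description of the blow-up above with $r=3$, the value of $\varphi$ on a $\PP^3$-bundle is the integral over $B$ of
\[
\frac{f_{012}-f_{013}}{a_3-a_2}+\frac{f_{023}-f_{123}}{a_1-a_0}.
\]
This polynomial must be unchanged when $a_1$ and $a_2$ are exchanged. Subtract the two expressions and multiply by $(a_1-a_0)(a_2-a_0)(a_3-a_1)(a_3-a_2)$. The result is
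\[
\tilde f_{012}-\tilde f_{013}+\tilde f_{023}-\tilde f_{123}=0,\qquad \tilde f_{ijk}=(a_j-a_i)(a_k-a_i)(a_k-a_j)f_{ijk}.
\]
This is the equation of Lemma \ref{lazard} for $\gamma(x,y)=xy(x+y)f(0,x,x+y)$. That equation also holds for $m=2$, where $f$ is constant. Since $f(0,y,x+y)=f(0,-x,-x-y)$, \eqref{pent} shows that $\gamma$ is symmetric. Therefore, \emph{if $c=0$, then $\gamma$ is a multiple of $C_{m+1}$.}

Finally, we distinguish four cases.
\begin{enumerate}
\item Let $p$ and $m$ be odd. The left side of \eqref{pent} is $-2f(0,a,b)$, so $c$ determines $f$.
\item Let $p$ be odd and $m$ even. Since $\PP(L\oplus\cO)\cong\PP(L^{-1}\oplus\cO)$, \eqref{p1} gives $c=0$. So $\gamma$ is a multiple of $C_{m+1}$.
\item Let $p=2$, and suppose that $m+1$ is not a power of $2$. Multiplied by $ab(a+b)$, \eqref{pent} becomes $0=c\,(a^{m+1}+b^{m+1}+(a+b)^{m+1})$. Again $c=0$, and $\gamma$ is a multiple of $C_{m+1}$.
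\item Let $p=2$, and suppose that $m+1$ is a power of $2$. We have $\gamma(x,-x)=0$, while $C_{m+1}(x,-x)=x^{m+1}$. So $c=0$ implies $f=0$.
\end{enumerate}
In each case the pairs $(c,f)$ form a space of dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Define elements of $MU_*(\mathbb{CP}^\infty)$ by
\[
\alpha_m=[T_m]-[\PP^1]^m\quad(m\geq2),\qquad \beta_m=[\PP^m,\cO(1)]-[\PP^m,\cO]\quad(m\geq1).
\]
Let $\mathcal K\subset MU_*(\mathbb{CP}^\infty)$ be the graded submodule of classes whose underlying manifolds have Todd genus zero. It is the direct sum of the ideal $(\alpha_2,\alpha_3,\dots)$ of $MU_*=\Z[T_1,\alpha_2,\alpha_3,\dots]$ and the free module on the $\beta_m$. The $\alpha_m$ form a regular sequence, so the only relations among these generators of $\mathcal K$ are the Koszul relations $\alpha_i\cdot\alpha_j=\alpha_j\cdot\alpha_i$.

The map $\partial_1$ sends $\cG$ to $\mathcal K$. It sends $\Psi(T_m)$ to $\alpha_m$, and $\Psi(\PP^m,\cO(1))-\Psi(\PP^m)$ to $\beta_m$. So it maps $Q_m$ onto the corresponding part of $\mathcal K/MU_{>0}\mathcal K$, which is $\Z^2$ for $m\geq2$ and $\Z$ for $m=1$. By Lemma \ref{two}, this surjection is an isomorphism. Hence these lifts of the $\alpha_m$ and $\beta_m$ generate the $MU_*$-module $\cG$. By \eqref{prod},
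\[
\alpha_i\cdot\Psi(T_j)=\Psi(T_i\times T_j)-\Psi(T_i\times(\PP^1)^j)-\Psi((\PP^1)^i\times T_j),
\]
which is symmetric in $i$ and $j$. So the lifts satisfy the Koszul relations, and they define a surjection $\mathcal K\to\cG$ that is a section of $\partial_1$. Therefore $\partial_1$ is injective on $\cG$.

Now take any mixed class. By Lemma \ref{reduce}, it is congruent modulo $J$ to a mixed class in $\cF_1$. By Lemma \ref{bdry}, $\partial_1$ vanishes on the latter, so its image in $\cG$ is zero. Thus every mixed class lies in $J$, and Lemma \ref{special} completes the proof.
\end{proof}

\end{document}
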